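# Sharp error bounds for exponential decay from discrete spectra, and the threshold for spontaneous emission in a cubic cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al-Qaiwani and Petrat proved approximate exponential decay for Friedrichs Hamiltonians with a discrete bath, with an error that grows exponentially in time. Under a weaker hypothesis we prove an error bound that is linear in time and in the Lévy distance to the continuum bath. We determine the worst-case error up to constant factors. For an atom in a three-dimensional periodic box of side $L$ with coupling $L^{-\beta}$, we show that exponential decay occurs if and only if $\beta<1$. It was previously known for $\beta<1/2$ and had been claimed to fail for $\beta>1/2$.

## 1. Introduction

### 1.1 Setting

Let $K$ be self-adjoint on a Hilbert space $\mathcal K$, let $g\in\mathcal K$ be a unit vector, and let $\nu$ be the spectral measure of $K$ in $g$. For $\mu>0$, the Friedrichs Hamiltonian on $\mathbb C\oplus\mathcal K$ is
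$$\mathbf H(\lambda,\psi)=(E_0\lambda+\mu\langle g,\psi\rangle,\ K\psi+\mu\lambda g).$$
The survival amplitude of $\mathbf e=(1,0)$ is $a_\nu(t)=\langle\mathbf e,e^{-it(\mathbf H-E_0)}\mathbf e\rangle$. It depends on $(K,g)$ only through $\nu$.

Let $\nu_\infty$ be a probability measure that has a density $\rho$ near $E_0$, with $\rho_0=\rho(E_0)>0$. Put
$$\Delta=\mathrm{p.v.}\!\int\frac{d\nu_\infty(u)}{u-E_0},\qquad \Gamma=\pi\rho_0,\qquad s=\Delta+i\Gamma,\qquad R_\nu(t)=a_\nu(t)-e^{i\mu^2st}.$$
Thus $R_\nu$ is the error in the golden rule decay law. We write $d=d(\nu,\nu_\infty)$ for the Lévy distance.

### 1.2 Previous results

The best estimate I know for discrete baths is [1, Theorem 1.1]. If $\rho$ is $\alpha$-Hölder near $E_0$ and $0<\gamma<\alpha\le1$, then
$$|R_\nu(t)|\le C_\gamma\Big(\mu^{2\gamma}+(d/\mu^2)^\alpha\Big)\exp\big(t\,d/\mu^{2\gamma}\big).\tag{1}$$
For the cavity model below with $\mu=L^{-\beta}$, [1, Theorem 4.1] deduces exponential decay for $\beta<1/2$. It also asserts that there is no decay for $\beta>1/2$.

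For $d=0$, bounds uniform in time are due to Jensen and Nenciu [10]. With Privalov's theorem, their method gives the rate $\mu^{2\alpha}$ for $\alpha<1$, and I do not claim that special case. Perturbation bounds for more general open systems [8, 11] use time integrals of the absolute change in the bath correlation function, and do not exploit the damping.

### 1.3 New results

We need regularity only at the point $E_0$.

**Hypothesis (D).** We have $\rho(E_0+u)=\rho_0+O(w(|u|))$ as $u\to0$, where $w:(0,1]\to(0,\infty)$ is nondecreasing, $w(u)\ge u$, and $\int_0^1w(u)\,du/u<\infty$.

Fix $r\in(0,1/3]$ such that, for $|u|\le3r$, this bound holds and $\rho_0/2\le\rho(E_0+u)\le2\rho_0$. Define
$$\Omega(\theta)=\int_0^1\frac{\theta\,w(u)}{u(u+\theta)}\,du,\qquad \Sigma_\nu(z)=\int\frac{d\nu(u)}{u-z},\qquad D_\nu(y)=\sup_{|x-E_0|\le r}|(\Sigma_\nu-\Sigma_{\infty})(x+iy)|.$$
The subscript $\infty$ always stands for $\nu_\infty$. We have $\Omega(\theta)\to0$ as $\theta\to0$.

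**Theorem 1.** Assume (D). There is a constant $C$ such that, for every probability measure $\nu$ and all $\mu,t>0$,
$$|R_\nu(t)|\le C\min(1,\mu^2t)\Big[\Omega(\mu^2+1/t)+D_\nu(1/t)\Big],\qquad D_\nu(1/t)\le C\,t\,d.\tag{2}$$
In particular, $|R_\nu(t)|\le C'(\Omega(\mu^2)+t\,d)$. Under the hypothesis of (1), and for $\mu\le1/2$, this gives
$$|R_\nu(t)|\le C''\begin{cases}\mu^{2\alpha}+t\,d,&\alpha<1,\\ \mu^2\log(1/\mu)+t\,d,&\alpha=1.\end{cases}\tag{3}$$

This implies (1), because $\mu^{2\gamma}\exp(t\,d/\mu^{2\gamma})\ge\mu^{2\gamma}+t\,d$. The exponential factor is gone, and the decay law holds for all $t=o(1/d)$. At times of order $\mu^{-2}$, the discretisation error improves from $(d/\mu^2)^\alpha$ to $d/\mu^2$.

No further improvement in terms of these parameters is possible. Let
$$W(\mu,d,T)=\sup\{|R_\nu(t)|:\ 0\le t\le T,\ \nu\text{ finitely supported},\ d(\nu,\nu_\infty)\le d\}.$$

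**Theorem 2.** The following hold uniformly for small $\mu$, large $T$ and $0<d\le1$.

(a) For every $\nu_\infty$ satisfying (D), $W(\mu,d,T)\ge c\min(1,\,Td,\,\mu^2T^2d)$.

(b) Let $w$ be as in (D). Let $\nu_\infty$ have density $\rho(E_0+u)=\rho_0(1+w(u)1_{u>0})$ for $|u|\le1$, and zero elsewhere. Then
$$W(\mu,d,T)\asymp\min\Big\{1,\ \min(1,\mu^2T)\big[\Omega(\mu^2+1/T)+Td\big]\Big\}.$$

For $w(u)=u^\alpha$, the density in (b) is $\alpha$-Hölder near $E_0$. So every term in (3), including the logarithm, is necessary.

**The cavity.** Let $g\in L^2(\mathbb R^3)$ have norm one. Assume that $|g|^2$ is Lipschitz and that $|g(k)|^2\le C(1+|k|)^{-3-\epsilon_0}$ for some $\epsilon_0>0$. For large $L$, put $h=2\pi/L$ and
$$\nu_L=\frac{h^3}{Z_L}\sum_{k\in h\mathbb Z^3}|g(k)|^2\delta_{|k|},\qquad \rho(E)=1_{E>0}\,E^2\int_{S^2}|g(E\omega)|^2d\omega,$$
where $Z_L$ normalises $\nu_L$. Let $\nu_\infty$ have density $\rho$, and use the subscript $L$ for $\nu_L$.

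This is the one-excitation sector of the confined spin-boson model of [1]. Our condition on $g$ replaces Assumption (R) there. Every normalised $g\in C_c^\infty$ satisfies both.

**Theorem 3.**

(a) Let $\rho(E_0)>0$ and $\epsilon>0$. There are $C,\eta>0$ such that, for large $L$ and all $\mu\le1/2$,
$$\sup_{0\le t\le L^{2-\epsilon}}|R_L(t)|\le C\big(\mu^2\log(1/\mu)+L^{-\eta}\big).$$

(b) Suppose $\mu_L\to0$ and $L\mu_L\to\infty$, and fix $\tau_0>0$. Then $\sup_{0\le\tau\le\tau_0}|R_L(\tau/\mu_L^2)|\to0$ in measure as a function of $E_0$, on each compact interval where $\rho>0$.

(c) Suppose $L\mu_L$ is bounded along a sequence $L\to\infty$, and let $E_0>0$. Then $|a_L(\tau/\mu_L^2)|^2$ does not converge pointwise on $\tau\ge0$ to any continuous function that vanishes at infinity.

Consequently, **for $\mu_L=L^{-\beta}$ with $\beta>0$, and every $E_0$ with $\rho(E_0)>0$, the weak coupling limit gives exponential decay if and only if $\beta<1$.** Taking $\mu=1/L$ in (c) shows that the exponent $2$ in (a) is optimal. Parts (b) and (c) locate the transition at $\mu\asymp1/L$. When $L\mu_L\to\infty$ more slowly than every power of $L$, I do not prove convergence for each individual $E_0$.

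Part (a) shows that the no-decay assertion of [1, Theorem 4.1] is false for $1/2<\beta<1$. The argument there integrates $e^{-itz}$ against the resolvent over a circle of radius greater than $1/2$, and treats the resulting bound as uniform in $t$. On that circle, however, $|e^{-itz}|$ exceeds $e^{t/2}$ at the top point.

**Sources of the methods.** Poisson smoothing and the bound $D_\nu(y)\le Cd/y$ come from [1]. Comparison with a Lorentzian is used in [1, 10]. Theorem 3 uses the formula of Bateman and the equidistribution theorem of Duke and Golubeva–Fomenko, both stated in Section 5.

Short-interval asymptotics for sums of three squares were obtained by Bykovskii [4]. I prove the versions needed here by applying the large sieve to powers of character sums, a device going back to Linnik and Barban [2]. No novelty is claimed for that lemma.

## 2. Preliminaries

In Sections 2–4 we translate so that $E_0=0$. Implied constants there depend only on $\nu_\infty$, $w$ and $r$. Write $\kappa=\mu^2$ and $b(t)=e^{i\kappa st}$.

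The function $\Omega$ is bounded and increasing, $\Omega(\theta)/\theta$ is decreasing, and
$$\Omega(\theta)/\theta\ge\log(1+1/\theta).\tag{4}$$
For $w(u)=u^\alpha$ and $\theta\le1/2$, we have $\Omega(\theta)\asymp\theta^\alpha$ if $\alpha<1$, and $\Omega(\theta)\asymp\theta\log(1/\theta)$ if $\alpha=1$.

For bounded continuous $q$ on $[0,\infty)$ and $z=x+iy$ with $y>0$, put $\mathcal Lq(z)=i\int_0^\infty e^{izt}q(t)\,dt$. Then $\mathcal Lq_1\,\mathcal Lq_2=i\mathcal L(q_1*q_2)$, where $*$ is convolution on the half-line. Extending $q$ by $q(-t)=\overline{q(t)}$ and applying Fourier inversion gives
$$q(t)=\frac{e^{yt}}\pi\int e^{-ixt}\operatorname{Im}\mathcal Lq(x+iy)\,dx\qquad(t>0),\tag{5}$$
whenever the integrand is integrable.

We write $\mathcal Cf(z)=\int f(u)(u-z)^{-1}du$. By Plancherel, $\|\mathcal Cf(\cdot+iy)\|_2\le2\pi\|f\|_2$.

Let $\sigma$ be the spectral measure of $\mathbf H$ in $\mathbf e$. Since $\mathbf H\mathbf e=(0,\mu g)$,
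$$\int u\,d\sigma=0,\qquad\int u^2d\sigma=\kappa.\tag{6}$$
The Schur complement formula, and a direct computation for $b$, give
$$G_\nu(z):=\mathcal La_\nu(z)=\int\frac{d\sigma(u)}{u-z}=\frac{-1}{z+\kappa\Sigma_\nu(z)},\qquad G_*(z):=\mathcal Lb(z)=\frac{-1}{z+\kappa s}.$$
Therefore
$$G_\nu-G_\infty=\kappa(\Sigma_\nu-\Sigma_\infty)G_\nu G_\infty,\qquad G_\infty-G_*=\kappa(\Sigma_\infty-s)G_\infty G_*.\tag{7}$$
Since $\int\operatorname{Im}G_\nu(x+iy)\,dx=\pi$, we also have the sum rule
$$\int\big(y+\kappa\operatorname{Im}\Sigma_\nu(x+iy)\big)\,|G_\nu(x+iy)|^2dx=\pi.\tag{8}$$

## 3. Proof of Theorem 1

Fix $t>0$. Put $y=1/t$ and $\theta=\kappa+y$, so that $\kappa/\theta\asymp\min(1,\kappa t)$. The first inequality in (2) is equivalent to
$$|R_\nu(t)|\lesssim\frac\kappa\theta\big[\Omega(\theta)+D_\nu(y)\big].\tag{9}$$

**Step 0: easy cases.** Suppose $\theta>r$, so that $\Omega(\theta)\gtrsim1$. If $\kappa t\ge1$, then (9) follows from $|R_\nu|\le2$. If $\kappa t<1$, then $t<2/r$, and (6) gives $|R_\nu(t)|\le\kappa t^2/2+|s|\kappa t\lesssim\kappa t$.

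The bound (9) is also trivial if $\kappa t\ge1$ and $D_\nu(y)>\Gamma/8$. We may therefore assume
$$\theta\le r,\qquad\text{and either }\ \kappa\le y\ \text{ or }\ D_\nu(y)\le\Gamma/8.\tag{10}$$

By (4), errors of size $O(\kappa)$ or $O(\kappa\log(1+1/\theta))$ are acceptable in (9). In Steps 1–3, functions of $z$ are evaluated at $z=x+iy$, and their integrals and norms are taken in $x$. Since $\Gamma>0$,
$$|G_*|\asymp(|x|+\theta)^{-1}.$$

**Step 1: energies $|x|>r$.** By (6),
$$G_\nu+1/z=z^{-2}M,\qquad M(z)=\int\frac{u^2\,d\sigma(u)}{u-z}.$$
Here $|M|\le\kappa/y$, $\operatorname{Im}M\ge0$ and $\int\operatorname{Im}M=\pi\kappa$. Also $|\operatorname{Im}z^{-2}|\le2y/|x|^3$. For $|x|>r$ we therefore have
$$|\operatorname{Im}(G_\nu+1/z)|\le r^{-2}\operatorname{Im}M+2\kappa|x|^{-3},\qquad |G_*+1/z|=\kappa|sG_*/z|\lesssim\kappa x^{-2}.$$
Now (5), with $yt=1$, gives
$$R_\nu(t)=\frac e\pi\int_{-r}^re^{-ixt}\operatorname{Im}\big[(G_\nu-G_\infty)+(G_\infty-G_*)\big]dx+O(\kappa).\tag{11}$$

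**Step 2: the term $G_\nu-G_\infty$.** For $|x|\le r$, the part of $\nu_\infty$ in $[x-y,x+y]$ already gives $\operatorname{Im}\Sigma_\infty\ge\Gamma/4$. By (10), both $y+\kappa\operatorname{Im}\Sigma_\infty$ and $y+\kappa\operatorname{Im}\Sigma_\nu$ are then $\gtrsim\theta$. Hence $|G_\infty|\lesssim1/\theta$ on $[-r,r]$, and (8) gives
$$\int_{-r}^r\big(|G_\nu|^2+|G_\infty|^2\big)\lesssim1/\theta.$$
By (7) and Cauchy–Schwarz,
$$\int_{-r}^r|G_\nu-G_\infty|\lesssim\frac\kappa\theta D_\nu(y).$$

**Step 3: the term $G_\infty-G_*$.** Let $f=(\rho-\rho_0)1_{[-3r,3r]}$. Then $\Sigma_\infty-s=\Phi+\Psi$, where
$$\Phi(z)=\int f(u)\Big(\frac1{u-z}-\frac1u\Big)du,\qquad \Psi(z)=\rho_0\log\frac{3r-z}{3r+z}+\int_{|u|>3r}\Big(\frac1{u-z}-\frac1u\Big)d\nu_\infty(u).\tag{12}$$
We have $|\Psi(z)|\lesssim|z|$ for $|z|\le2r$, and so $|\Psi G_*|\lesssim1$ for $|x|\le r$. Iterating (7) gives
$$G_\infty-G_*=\kappa\Psi G_*^2+\kappa^2(\Phi+\Psi)^2G_*^2G_\infty+\kappa\Phi G_*^2.$$

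*First term.* Its $L^1(-r,r)$ norm is $\lesssim\kappa\int_{-r}^r|G_*|\lesssim\kappa\log(1+1/\theta)$.

*Second term.* Define $\Phi(-i\theta)$ by the integral in (12), and let $f_\theta(u)=f(u)/(u+i\theta)$. Then
$$\Phi(z)=\Phi(-i\theta)+(z+i\theta)\,\mathcal Cf_\theta(z).$$
Hypothesis (D) gives $|\Phi(-i\theta)|\lesssim\Omega(\theta)$. Since $f$ is bounded, it also gives
$$\|f_\theta\|_2^2\lesssim\int_0^1\frac{w(u)}{u^2+\theta^2}du\lesssim\frac{\Omega(\theta)}\theta.$$
Moreover $\|G_*\|_2^2\lesssim1/\theta$ and $|(z+i\theta)G_*|\lesssim1$. It follows that $\|\Phi G_*\|_2^2\lesssim\Omega(\theta)/\theta$. Using $|G_\infty|\lesssim1/\theta$, the $L^1(-r,r)$ norm of the second term is
$$\lesssim\frac{\kappa^2}\theta\Big(\frac{\Omega(\theta)}\theta+1\Big)\lesssim\frac\kappa\theta\,\Omega(\theta).$$

*Third term.* Here we keep the oscillating factor in (11). Since $\Phi$ is $\mathcal Cf$ minus a constant, Cauchy–Schwarz gives $\int_{|x|>r}|\Phi G_*^2|\lesssim1$. So we may extend the integral to $\mathbb R$ at a cost $O(\kappa)$.

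Put $v(\tau)=(1+i\kappa s\tau)b(\tau)$. Then $zG_*^2=-G_*-\kappa sG_*^2=-\mathcal Lv$. Also $(u-z)^{-1}=\mathcal L(e^{-iu\,\cdot})$. Hence
$$\Phi G_*^2=\int\frac{f(u)}u\,\frac{zG_*^2}{u-z}\,du=\mathcal Lq,\qquad q=-i\int\frac{f(u)}u\,\big(v*e^{-iu\,\cdot}\big)\,du.$$
By (5), the extended integral contributes exactly $\kappa q(t)$ to (11).

We have $|v(\tau)|+\kappa^{-1}|v'(\tau)|\lesssim e^{-\kappa\Gamma\tau/2}$. Thus $|(v*e^{-iu\,\cdot})(t)|\lesssim\min(t,1/\kappa)\lesssim1/\theta$. Integration by parts bounds the same quantity by $O(1/|u|)$. Consequently
$$\kappa|q(t)|\lesssim\kappa\int\frac{|f(u)|}{|u|(|u|+\theta)}du\lesssim\frac\kappa\theta\,\Omega(\theta).$$
This proves (9).

**Step 4: the Lévy distance.** Now let $y>0$ be arbitrary. By the definition of $d$, the distribution functions satisfy
$$|F_\nu(u)-F_\infty(u)|\le d+\nu_\infty([u-d,u+d]).$$
Integration by parts and Fubini give
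$$|\Sigma_\nu(z)-\Sigma_\infty(z)|\le\int\frac{|F_\nu-F_\infty|(u)}{|u-z|^2}du\le\frac{\pi d}y+\frac1y\int_{-d}^d\operatorname{Im}\Sigma_\infty(z+u)\,du.$$
On $|\operatorname{Re}z|\le2r$ we have $\operatorname{Im}\Sigma_\infty\le2\pi\rho_0+1/r$. So $D_\nu(y)\lesssim d/y$ if $d\le r$. If $d>r$, the same follows from $D_\nu(y)\le2/y$. This proves (2).

The remaining claims follow from $(\kappa/\theta)\Omega(\theta)\le\Omega(\kappa)$. ∎

## 4. Proof of Theorem 2

Write $\hat\nu(t)=\int e^{-itu}d\nu(u)$, so that $\Sigma_\nu=\mathcal L\hat\nu$. The first identity in (7) becomes
$$a_\nu-a_\infty=-\kappa\,A*(\hat\nu-\hat\nu_\infty),\qquad A=a_\nu*a_\infty,\qquad |A(v)|\le v.\tag{13}$$
This identity holds for any two probability measures. By dominated convergence, $a_\nu(t)$ is therefore weakly continuous in $\nu$. Finitely supported measures are weakly dense, so
$$W\ge|R_\nu(t)|\quad\text{for all }t\le T\text{ and all }\nu\text{ with }d(\nu,\nu_\infty)\le d/2.\tag{14}$$

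### Part (a)

Since $W$ increases with $d$, we may decrease $d$ and assume $m:=Td\min(1,\kappa T)\le1$. By (14), applied to $\nu$ and to $\nu_\infty$, it suffices to find such a $\nu$ and a time $t\le T$ with $|a_\nu(t)-a_\infty(t)|\gtrsim m$.

For any such $\nu$, Theorem 1 gives $|a_\nu(v)-1|\lesssim\kappa v(1+vd)$. Hence
$$|A(v)-v|\le C_1\kappa v^2(1+vd).\tag{15}$$
Below, $\delta\in(0,1/2)$ is a small constant, chosen before the thresholds for $\mu$ and $T$.

*Case $\kappa T\le1$.* Here $m=\kappa T^2d$. Take $\nu=(1-d/2)\nu_\infty+(d/2)\delta_0$, where $\delta_0$ is the Dirac mass at $0$, and take $t=\delta T$.

Then $\hat\nu-\hat\nu_\infty=(d/2)(1-\hat\nu_\infty)$. By (15), $|A(v)-v|\le2C_1\delta v$ for $v\le t$. Since $\rho$ is bounded near $0$,
$$\operatorname{Re}\int_0^tv\,\hat\nu_\infty(t-v)\,dv=\int\frac{1-\cos tu}{u^2}\,d\nu_\infty(u)\le C(1+t).$$
So (13) gives
$$|a_\nu(t)-a_\infty(t)|\ge\frac{\kappa d}2\Big(\frac{t^2}2-C(1+t)-2C_1\delta t^2\Big)\gtrsim m$$
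for $\delta$ small and $T$ large.

*Case $\kappa T>1$.* Here $m=Td$. We construct a bath that produces an echo at time $S=T/2$. Fix an even $\phi\in C_c^\infty(-r,r)$ with $0\le\phi\le1$ and $\phi(0)=1$. Put
$$\nu=\nu_\infty+c_1m\,\phi(u)\sin(Su)\,du.$$
For small $c_1$ this is a probability measure. Integration by parts gives $\sup|F_\nu-F_\infty|\lesssim c_1m/S$, so $d(\nu,\nu_\infty)\le d/2$ for small $c_1$. Moreover,
$$(\hat\nu-\hat\nu_\infty)(v)=\frac{c_1m}{2i}\big[\hat\phi(v-S)-\hat\phi(v+S)\big].$$

Let $\ell=\delta/\kappa\le S$ and $t=S+\ell\le T$. By (13),
$$|a_\nu(t)-a_\infty(t)|=\frac{c_1m\kappa}2\Big|\int_0^tA(v)\big[\hat\phi(\ell-v)-\hat\phi(t+S-v)\big]dv\Big|.$$
The function $\hat\phi$ is Schwartz and has integral $2\pi$. The second term in the bracket contributes at most $T\int_S^\infty|\hat\phi|=O(1)$ to the integral.

By (15), $|A(v)-v|\le2C_1\kappa v^2$ for $v\le T$. So the first term contributes
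$$\int_{-S}^{\ell}(\ell-x)\hat\phi(x)\,dx+O\big(\kappa(1+\ell^2)\big)=2\pi\ell+O(1+\delta\ell).$$
Choose $\delta$ small, and then $\kappa$ small. The whole integral then has modulus at least $\pi\ell$, and $|a_\nu(t)-a_\infty(t)|\ge\pi c_1\delta m/2$.

### Part (b)

The upper bound follows from Theorem 1 and $|R_\nu|\le2$, because $(\kappa/\theta)(\Omega(\theta)+t\,d)$ increases with $t$ when $\theta=\kappa+1/t$.

Now let $\theta=\kappa+1/T$. By (a) and (14), it remains to show that
$$\sup_{t\le T}|R_\infty(t)|\gtrsim\kappa\,\Omega(\theta)/\theta.$$
For the given density,
$$\Sigma_\infty(iy)-s=i\rho_0\Big[y\int_0^1\frac{w(u)\,du}{u(u-iy)}-2\arctan y\Big].$$
The real and imaginary parts of $(u-iy)^{-1}$ add up to at least $(u+y)^{-1}$. So the first term in the bracket has modulus at least $\Omega(y)/\sqrt2$. By (4), the second is $o(\Omega(y))$ as $y\to0$.

Since $\Sigma_\infty(iy)$ is bounded, $|G_\infty(iy)G_*(iy)|\gtrsim y^{-2}$ for $y\ge\kappa$. For small $y\ge\kappa$, (7) therefore gives
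$$\int_0^\infty e^{-yt}|R_\infty(t)|\,dt\ge|G_\infty(iy)-G_*(iy)|\ge c\kappa\,\Omega(y)/y^2.$$

For $t\ge1/y$, Theorem 1 gives $|R_\infty(t)|\lesssim\kappa t\,\Omega(1/t)\le\kappa t\,\Omega(y)$. Hence, for a large constant $B\ge1$, the range $t>B/y$ contributes at most half of the lower bound above. Thus
$$\sup_{t\le B/y}|R_\infty(t)|\ge\frac c2\,\kappa\,\Omega(y)/y.$$
Take $y=\kappa+B/T$. Then $B/y\le T$ and $\theta\le y\le B\theta$, which proves the claim. ∎

## 5. Sums of three squares

From now on, $\eta>0$ is an exponent that may decrease from line to line. The exponent $\delta>0$ is arbitrarily small, and implied constants may depend on it.

Let $r_3(n)=\#\{m\in\mathbb Z^3:|m|^2=n\}$. Define
$$A_q(n)=\frac1{q^3}\sum_{\substack{a\bmod q\\(a,q)=1}}\Big(\sum_{x\bmod q}e^{2\pi iax^2/q}\Big)^3e^{-2\pi ian/q},\qquad\mathfrak S_Q(n)=\sum_{q\le Q}A_q(n).$$
The inner Gauss sum has modulus at most $\sqrt{2q}$, so $|A_q(n)|\le2^{3/2}q^{-1/2}$.

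Let $\chi_n$ be the primitive quadratic character of $\mathbb Q(\sqrt{-n})$. Its conductor is at most $4n$. The standard evaluation of Gauss sums shows that $A_q(n)$ is multiplicative in $q$ and that, for primes $p\nmid2n$,
$$A_p(n)=\chi_n(p)/p,\qquad A_{p^j}(n)=0\quad(j\ge2).$$

We use three published results.

**(B) Bateman's formula [3].** For $n\ge1$, we have $r_3(n)=2\pi\sqrt n\,\mathfrak S(n)$, where $\mathfrak S=\lim_{Q\to\infty}\mathfrak S_Q$.

**(LS) The large sieve [9, Chapter 7].** For arbitrary complex coefficients,
$$\sum_{q\le P}\ \sum_{\chi\bmod q\text{ primitive}}\Big|\sum_{M<m\le2M}\beta_m\chi(m)\Big|^2\lesssim(P^2+M)\sum|\beta_m|^2,$$
$$\sum_{N<n\le2N}\Big|\sum_{q\le P}\sum_{\substack{a\bmod q\\(a,q)=1}}\beta_{a,q}e^{-2\pi ian/q}\Big|^2\lesssim(P^2+N)\sum|\beta_{a,q}|^2.$$

**(E) Equidistribution with a power saving [5, 6, 7]; see also [12].** For a function $F$ on $S^2$ with mean $\langle F\rangle$, put
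$$U_n(F)=n^{-1/2}\Big(\sum_{|m|^2=n}F(m/\sqrt n)-r_3(n)\langle F\rangle\Big).$$
There is an absolute $\eta_0\in(0,1/2)$ such that $U_n(F)=O_F(n^{-\eta_0})$ for every $F\in C^\infty(S^2)$ and all $n\not\equiv0,4,7\pmod8$.

**Lemma 4.** We have $\mathfrak S(n)\lesssim n^\delta$. For integers $N\ge2$ and $1\le H\le\sqrt N$, the following hold.

(i) $\sum_{N<n\le N+H}\mathfrak S_{\sqrt H}(n)=H+O(H^{3/4})$.

(ii) For each $\epsilon>0$ there is $\eta>0$ such that, if $H\ge N^\epsilon$, then
$$\sum_{N<n\le N+H}|\mathfrak S(n)-\mathfrak S_{\sqrt H}(n)|\lesssim_\epsilon HN^{-\eta}.$$

(iii) $\sum_{N<n\le2N}|\mathfrak S(n)-\mathfrak S_{\sqrt H}(n)|^2\lesssim N(H^{-1/2}+N^{-\eta})$ for an absolute $\eta>0$.

*Proof.* We have $A_1=1$. For $q>1$, the function $A_q$ has period $q$ and mean zero, so its sum over any interval is $O(q^{1/2})$. This proves (i).

Define a multiplicative function $c_n$ by $A_q(n)=\sum_{lm=q}c_n(l)\chi_n(m)/m$. Its Euler factors are
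$$\sum_{j\ge0}c_n(p^j)Y^j=\big(1-\chi_n(p)Y/p\big)\sum_{j\ge0}A_{p^j}(n)Y^j.$$
For $p\nmid2n$ this equals $1-Y^2/p^2$. For $p\mid2n$, the bound on $A_q$ gives $\sum_j|c_n(p^j)|p^{j/4}\le C$. Hence
$$\sum_l|c_n(l)|\,l^{1/4}\le\zeta(3/2)\prod_{p\mid2n}C\lesssim n^\delta.$$

Put $V_n(X)=\sum_{m>X}\chi_n(m)/m$. Partial summation gives $|V_n(X)|\lesssim\min(\log 2n,\ n/X)$. By dominated convergence,
$$\mathfrak S(n)-\mathfrak S_Q(n)=\sum_lc_n(l)V_n(Q/l)\qquad(Q>0).$$
Thus $\mathfrak S(n)$ and $\mathfrak S_Q(n)$ are $O(n^\delta)$, uniformly in $Q$. For $Q\ge1$, splitting the sum at $l=\sqrt Q$ gives
$$|\mathfrak S(n)-\mathfrak S_Q(n)|\lesssim n^\delta\Big(Q^{-1/8}+\max_{l\le\sqrt Q}|V_n(Q/l)|\Big).\tag{16}$$

For (ii), take $Q=\sqrt H$ and $k=\lceil8/\epsilon\rceil$. Let $X=Q/l$ with $l\le\sqrt Q$. Then $X^k\ge H^{k/4}\ge N^2$, so
$$\Big(\sum_{X<m\le N^2}\frac{\chi_n(m)}m\Big)^k=\sum_{N^2<m\le N^{2k}}\frac{b_m\chi_n(m)}m.$$
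The coefficients $b_m$ do not depend on $n$, and are $O(N^\delta)$ by the divisor bound.

The characters $\chi_n$ with $N<n\le N+H$ are distinct, because two integers above $N$ with the same squarefree part differ by more than $2\sqrt N$. Split the last sum into dyadic ranges and apply (LS) with $P=8N$. Since $V_n(N^2)=O(1/N)$, we obtain
$$\sum_{N<n\le N+H}|V_n(X)|^{2k}\lesssim N^\delta.$$
There are at most $H^{1/4}$ values of $l$. Hölder's inequality now gives
$$\sum_{N<n\le N+H}\max_{l\le\sqrt Q}|V_n(Q/l)|\lesssim H^{1-3/(8k)}N^\delta.$$
Together with (16), this proves (ii).

For (iii), let $H_1=\lfloor\sqrt N\rfloor$. Cover $(N,2N]$ by intervals of length $H_1$. Part (ii) and the pointwise bound $O(N^\delta)$ give
$$\sum_{N<n\le2N}|\mathfrak S(n)-\mathfrak S_{\sqrt{H_1}}(n)|^2\lesssim N^{1-\eta}.$$
The second inequality in (LS) gives
$$\sum_{N<n\le2N}|\mathfrak S_{\sqrt{H_1}}(n)-\mathfrak S_{\sqrt H}(n)|^2\lesssim N\sum_{q>\sqrt H}q^{-2}\lesssim NH^{-1/2}.$$
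These two bounds prove (iii). ∎

Write $\|F\|_{\rm Lip}$ for the sum of the supremum norm and the Lipschitz constant.

**Lemma 5.** For all $n\ge1$ and all Lipschitz $F$ on $S^2$, we have $|U_n(F)|\lesssim\|F\|_{\rm Lip}\,n^{-\eta}$.

*Proof.* We have $U_n=0$ for $n\equiv7\pmod8$, and $U_{4n}=U_n/2$. So (E) holds for all $n$. The Banach–Steinhaus theorem on $C^\infty(S^2)$ gives an integer $j\ge1$ with $|U_n(F)|\lesssim\|F\|_{C^j}n^{-\eta_0}$.

Mollify a Lipschitz $F$ at scale $\lambda\le1$. Since $r_3(n)\lesssim n^{1/2+\delta}$,
$$|U_n(F)|\lesssim\|F\|_{\rm Lip}\big(\lambda n^\delta+\lambda^{-j}n^{-\eta_0}\big).$$
Take $\lambda=n^{-\eta_0/(2j)}$. ∎

## 6. Proof of Theorem 3

### 6.1 The self-energy near the real axis

Fix a compact interval $I\subset(0,\infty)$. Let $\psi:\mathbb R\to[0,1]$ be Lipschitz, equal to $1$ on a neighbourhood of $I$, and supported in a compact interval $J\subset(0,\infty)$.

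**Distant energies.** Let $\phi$ be bounded and Lipschitz. Compare the lattice sum of $|g(k)|^2\phi(|k|)$ with its integral, cube by cube for $|k|\le L^{1/4}$, and using the decay of $g$ elsewhere. The difference is $\lesssim\|\phi\|_{\rm Lip}(L^{-1/4}+L^{-\epsilon_0/4})$.

Taking $\phi=1$ gives $Z_L=1+O(L^{-\eta})$. Taking $\phi(u)=(1-\psi(u))/(u-z)$ then gives
$$\Big|\int\frac{1-\psi(u)}{u-z}\,d(\nu_L-\nu_\infty)(u)\Big|\lesssim L^{-\eta}\qquad(z=x+iy,\ x\in I,\ y>0).\tag{17}$$

**Nearby energies.** The atoms of $\nu_L$ lie among the levels $\lambda_n=h\sqrt n$. For $\lambda_n$ in a fixed compact subset of $(0,\infty)$ we have $n\asymp L^2$. Apply Lemma 5 to $F(\omega)=|g(\lambda_n\omega)|^2$, whose mean is $\rho(\lambda_n)/(4\pi\lambda_n^2)$. With (B), this gives
$$\nu_L(\{\lambda_n\})=\frac{h^2}{2\lambda_n}\big[\rho(\lambda_n)\mathfrak S(n)+O(L^{-\eta})\big].\tag{18}$$

Let $H$ be an integer with $1\le H\le L^{1/2}$, and put $\ell=H/L^2$. Consider those intervals $I_j=(\lambda_{jH},\lambda_{(j+1)H}]$ that meet $J$. They have length $\asymp\ell$, and
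$$\frac{h^2}{2\lambda_n}=\frac{|I_j|}H\,(1+O(\ell))\qquad(\lambda_n\in I_j).$$
Define step functions $\xi$ and $\varphi$, vanishing off these intervals, by
$$\xi|_{I_j}=\xi_j=\Big|\frac1H\sum_{jH<n\le(j+1)H}\mathfrak S(n)-1\Big|,\qquad\varphi|_{I_j}=\frac1{|I_j|}\int_{I_j}\psi\,d(\nu_L-\nu_\infty).$$
Since $\psi\rho$ is Lipschitz, (18) yields
$$\nu_L(I_j)\lesssim\ell(1+\xi_j),\qquad|\varphi|\lesssim\xi+L^{-\eta}.\tag{19}$$

On $I_j$, the signed measure $\psi\,(\nu_L-\nu_\infty)-\varphi\,du$ has mass zero and total variation $\lesssim\ell(1+\xi_j)$. The oscillation of $(u-z)^{-1}$ on $I_j$ is at most $\int_{I_j}|u-z|^{-2}du$. Summing over $j$ and adding (17), we obtain, for $x\in I$ and $y>0$,
$$|(\Sigma_L-\Sigma_\infty)(x+iy)|\lesssim|\mathcal C\varphi(x+iy)|+\frac\ell y\big(1+P_y\xi(x)\big)+L^{-\eta}.\tag{20}$$
Here $P_y$ is convolution with the Poisson kernel. It is a contraction on $L^2$ and on $L^\infty$.

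### 6.2 Part (a)

We may assume $\epsilon<1$. Take $I=[E_0-r,E_0+r]$ and $H=\lceil L^{\epsilon/2}\rceil$.

Lemma 4(i) and (ii) give $\|\xi\|_\infty\lesssim L^{-\eta}$. By (19), $\|\varphi\|_\infty\lesssim L^{-\eta}$ as well. For $y\ge L^{-2+\epsilon}$ we have $|\mathcal C\varphi|\lesssim\|\varphi\|_\infty\log L$ and $\ell/y\lesssim L^{-\epsilon/2}$. So (20) gives
$$D_{\nu_L}(y)\lesssim L^{-\eta}\qquad(y\ge L^{-2+\epsilon}).$$
Since $\rho$ is locally Lipschitz, (D) holds with $w(u)=u$. The first inequality in (2) proves (a).

### 6.3 Part (b)

Let $\rho>0$ on $I$, and suppose that $y=y_L$ satisfies $yL^2\to\infty$. Take
$$H=\big\lfloor\min\big(L^{1/2},(yL^2)^{1/2}\big)\big\rfloor.$$
Then $H\to\infty$ and $\ell/y\to0$. By Lemma 4(i), Cauchy–Schwarz on each block, and Lemma 4(iii),
$$\|\xi\|_2^2\lesssim H^{-1/2}+L^{-2}\sum_{n\asymp L^2}|\mathfrak S(n)-\mathfrak S_{\sqrt H}(n)|^2\lesssim H^{-1/2}+L^{-\eta}\to0.$$
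By (19), (20) and the $L^2$ bound for $\mathcal C$,
$$\|(\Sigma_L-\Sigma_\infty)(\cdot+iy)\|_{L^2(I)}\to0.$$

Put $\kappa=\mu_L^2$, and apply this with $y=q\kappa$ for each rational $q>0$. By (12), $\Sigma_\infty(E_0+iy)\to s(E_0)$ as $y\to0$. A diagonal argument shows that every sequence $L\to\infty$ has a subsequence along which, for almost every $E_0\in I$,
$$\Sigma_L(E_0+iq\kappa)\to s(E_0)\qquad\text{for all rational }q>0.$$

Fix such an $E_0$. The spectral measure of $(\mathbf H-E_0)/\kappa$ in $\mathbf e$ has Stieltjes transform $-1/(z+\Sigma_L(E_0+\kappa z))$. At the points $z=iq$ this converges to $-1/(z+s)$, the Stieltjes transform of a Cauchy distribution.

By Vitali's theorem and the continuity theorem for Stieltjes transforms, the measures converge weakly. Their Fourier transforms $a_L(\tau/\kappa)$ therefore converge to $e^{is\tau}$, uniformly on $[0,\tau_0]$. So every sequence has a subsequence converging almost everywhere on $I$, which proves convergence in measure.

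### 6.4 Part (c)

Put $\kappa=\mu_L^2\lesssim L^{-2}$. The spectral measure $\sigma_L$ of $\mathbf H$ in $\mathbf e$ has the meromorphic Stieltjes transform $1/(E_0-z-\kappa\Sigma_L(z))$. Hence it is carried by the real zeros of $E_0-x-\kappa\Sigma_L(x)$. This function is strictly decreasing on each interval free of atoms of $\nu_L$.

In $[0,2E_0]$, the atoms of $\nu_L$ are separated by at least $h^2/(4E_0)\gtrsim\kappa$. So for each $B>0$ there is an $n_B$, independent of $L$, such that any subinterval of $[0,2E_0]$ of length at most $2B\kappa$ contains at most $n_B$ atoms of $\sigma_L$.

Let $X_L,X_L'$ be independent with law $\sigma_L$, and put $Y_L=(X_L-X_L')/\kappa$. The characteristic function of $Y_L$ is $|a_L(\tau/\kappa)|^2$. Suppose it converges pointwise to a continuous function $p$. By Lévy's continuity theorem, $Y_L$ converges in law to some $Y$. Choose $B$ with $\mathbb P(|Y_L|\le B)\ge1/2$ for all $L$ in the sequence.

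By (6), $\mathbb P(X_L\notin[0,2E_0])\le\kappa/E_0^2\to0$. Let $x_i$ be the atoms of $\sigma_L$ in $[0,2E_0]$, with masses $p_i$. Using $p_ip_j\le(p_i^2+p_j^2)/2$, we get
$$\frac12-o(1)\le\sum_{|x_i-x_j|\le B\kappa}p_ip_j\le n_B\sum_ip_i^2\le n_B\,\mathbb P(Y_L=0).$$
Since $\{0\}$ is closed, $\mathbb P(Y=0)\ge1/(2n_B)>0$. But
$$\mathbb P(Y=0)=\lim_{T\to\infty}\frac1T\int_0^Tp(\tau)\,d\tau.$$
Hence $p$ does not vanish at infinity. ∎
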